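\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\PP{\mathbb P}
\def\cS{\mathcal S}\def\cO{\mathcal O}
\def\ch{\operatorname{ch}}\def\rk{\operatorname{rk}}\def\Tr{\operatorname{Tr}}\def\id{\operatorname{id}}

\begin{document}
\title[The Witten genus and canonical 3-forms]{The Witten Genus of K\"ahler--Einstein Manifolds and Metrics with Vanishing Canonical 3-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Bogomolov inequality, we prove the H\"ohn--Stolz conjecture in real dimensions below 48 for K\"ahler--Einstein manifolds that have $b_2=1$ or Fano index greater than 2. No symmetry or explicit description of the manifold is assumed. When $b_2=1$ and the index is at least 8, the Einstein condition is not needed. We also prove that a closed oriented manifold has a metric with identically vanishing Pontryagin forms if and only if its real Pontryagin classes vanish. Given any string class, the metric can be chosen so that Redden's canonical 3-form is zero.
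\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature forces the $\widehat A$-genus of a spin manifold to vanish. H\"ohn and Stolz conjectured a counterpart on the free loop space: a string manifold of positive Ricci curvature should have vanishing Witten genus $\varphi_W$ \cite{Sto}. Redden attached a canonical 3-form $H_{\cS,g}$ to a string class $\cS$ and a metric $g$, and asked whether the two conditions $Ric(g)>0$ and $H_{\cS,g}=0$ force the $tmf$-valued refinement of $\varphi_W$ to vanish \cite[\S4]{Red}. He also noted the lack of any general existence result for metrics with $H_{\cS,g}=0$. We prove one theorem about each of the two conditions.

Unless we say otherwise, manifolds are closed, connected, oriented and of positive dimension. A compact complex manifold has a K\"ahler metric of positive Ricci curvature exactly when it is Fano \cite{Yau}. Its \emph{index} is the largest integer dividing $c_1$, so the index of a spin Fano manifold is even. We write $\Delta$ for the cusp form of weight 12.

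\begin{thm}\label{thm:A}
Let $X$ be a string manifold with a K\"ahler metric of positive Ricci curvature. Assume one of the following:
\begin{enumerate}
\item the metric is Einstein and $b_2(X)=1$;
\item the metric is Einstein and no divisor of $X$ is covered by rational curves $C$ with $c_1\cdot C=2$ (this is automatic if the index is greater than $2$);
\item $b_2(X)=1$ and the index is at least $8$.
\end{enumerate}
Then $\varphi_W(X)$ is divisible by $\Delta^2$. In particular, $\varphi_W(X)=0$ if the real dimension of $X$ is less than $48$ or equal to $52$.
\end{thm}

The conjecture first says more than Lichnerowicz's theorem in dimension 24, and Dessai proposed Fano manifolds as a test case \cite{Des}. The earlier vanishing theorems for Fano manifolds require a group action, or a presentation as a complete intersection in an ambient space with symmetry. The most general ones are Wiemeler's \cite{Wie1,Wie2}, and Yagi gave a physical argument based on instantons \cite{Yag}. Bettiol and Goodman obtain vanishing from pointwise inequalities on the eigenvalues of the whole curvature operator \cite{BG}. The curvature hypotheses of Theorem \ref{thm:A} involve the Ricci tensor alone.

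\begin{thm}\label{thm:B}
A manifold $M$ has a Riemannian metric whose Pontryagin forms all vanish identically if and only if its real Pontryagin classes vanish. If these classes vanish, $M$ is spin, and $\cS$ is any string class on $M$, then the metric $g$ can be chosen so that also $H_{\cS,g}=0$.
\end{thm}

For stably parallelizable manifolds the first statement is classical, since they immerse as Euclidean hypersurfaces \cite{Hir}. In Theorem \ref{thm:B} the stable tangent bundle may be any torsion element of $KO$-theory. Note that in high dimensions even the single equation $p_1(g)=0$ is heavily overdetermined.

In Section \ref{sec:fano}, we reduce Theorem \ref{thm:A} to the vanishing of $H^1(X,T\otimes K^{1/2})$. A class in this group is an extension $E$ of $K^{-1/2}$ by the tangent bundle. The string condition makes $\ch_2(E)$ so large that $E$ must be very unstable. In Section \ref{sec:fields}, we bound the degrees of line subbundles of $E$ by an argument in the spirit of Wahl's theorem on twisted vector fields \cite{Wah}. In Section \ref{sec:bog}, we bound the remaining subsheaves and conclude that $E$ splits. Proving a vanishing theorem by destabilizing an extension is the method of Mumford and Reider \cite{Rei}. The Bogomolov inequality has been combined with Harder--Narasimhan filtrations in \cite{Lan} and, for Fano manifolds, in \cite{Liu}.

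Sections \ref{sec:flat} and \ref{sec:H} prove Theorem \ref{thm:B} and can be read independently. We first show that $TM\oplus\R$ has a connection which is flat away from a submanifold of codimension 2. Convex integration then turns this connection into a metric on $M$.

These results fall short of complete answers. Theorem \ref{thm:A} does not give vanishing in the remaining dimensions from 48 on, it omits some Fano manifolds in lower dimensions, and it says nothing about torsion in $tmf$. Theorem \ref{thm:B} does not treat string manifolds with a nonzero real class $p_i$, $i\ge2$.

\section{Fano manifolds and the Witten genus}\label{sec:fano}

In Sections \ref{sec:fano}--\ref{sec:bog}, $X$ is a spin Fano manifold of complex dimension $n$, with holomorphic tangent bundle $T$. Let $A$ be the ample line bundle with $A^{\otimes2}=K_X^{-1}$. We use the same letter for a line bundle and its divisor class. For a coherent sheaf $F$, put
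\[ \deg F=\frac{c_1(F)\cdot A^{n-1}}{A^n}, \]
so that $\deg A=1$ and $\deg T=2$. The slope of $F$ is $\deg F/\rk F$. Recall that
\[ p_1(X)=c_1^2-2c_2=2\ch_2(T). \]

\begin{lemma}\label{lem:slope}
Every nonzero torsion-free quotient of $T$ has positive degree. If $X$ has a K\"ahler form $\omega\in2\pi c_1$ with $Ric(\omega)\le\Lambda\omega$, then every nonzero subsheaf of $T$ has slope at most $2\Lambda/n$.
\end{lemma}
\begin{proof}
For a K\"ahler form in $2\pi c_1$, the mean curvature of $T$ is the Ricci endomorphism, whose trace has average $n$. Let $F\subset T$ be saturated. By the Chern--Weil formula for subsheaves \cite[Ch.~V, \S8]{Kob}, $\deg F$ is at most $2/n$ times the average of the trace of $Ric$ on $F$. Hence $\deg(T/F)$ is at least $2/n$ times the average of its trace on $F^\perp$. The first inequality gives the slope bound. The second gives positivity, since by \cite{Yau} some K\"ahler form in $2\pi c_1$ has $Ric>0$.
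\end{proof}

The Witten genus is the series
\[ \varphi_W(X)=\widehat A\Big(X,\bigotimes_{j\ge1}S_{q^j}(T\oplus T^*-\C^{2n})\Big). \]
It is zero for odd $n$, and it is a modular form of weight $n$ when $p_1(X)$ vanishes rationally \cite[\S6.3]{HBJ}.

\begin{lemma}\label{lem:coeff}
We have $H^j(X,T\otimes A^{-1})=0$ for $j\ge2$. If $n$ is even, then
\[ \varphi_W(X)=2\chi(X,T\otimes A^{-1})\,q+O(q^2). \]
\end{lemma}
\begin{proof}
Since $T\otimes A^{-1}\cong\Omega^{n-1}\otimes A$, the first claim is the Akizuki--Nakano vanishing theorem. By Riemann--Roch, $\widehat A(X,F)=\chi(X,F\otimes A^{-1})$. Thus the constant term is $\chi(K_X\otimes A)=h^0(A^{-1})=0$, by Kodaira vanishing. The coefficient of $q$ is then $\chi(T\otimes A^{-1})+\chi(T^*\otimes A^{-1})$. For even $n$ the two summands agree, by Serre duality.
\end{proof}

The next two sections prove the following.

\begin{thm}\label{thm:van}
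Suppose $n\ge12$ and $p_1(X)\cdot A^{n-2}=0$. Assume one of the following:
\begin{itemize}
\item[(a)] every nonzero subsheaf of $T$ has slope at most $1/6$, and either $b_2(X)=1$ or no divisor is covered by rational curves $C$ with $A\cdot C=1$;
\item[(b)] $b_2(X)=1$ and the index is at least $8$.
\end{itemize}
Then $H^j(X,T\otimes A^{-1})=0$ for all $j$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $n$ is even. By Lemma \ref{lem:coeff}, $\varphi_W(X)$ is a cusp form of weight $n$, so it vanishes if $n<12$. Let $n\ge12$. In cases (1) and (2), Lemma \ref{lem:slope} with $\Lambda=1$ shows that (a) holds. Case (3) is (b). By Theorem \ref{thm:van} and Lemma \ref{lem:coeff}, $\varphi_W(X)=O(q^2)$. So it equals $\Delta^2$ times a modular form of weight $n-24$. There are no nonzero modular forms of negative weight or of weight 2.
\end{proof}

\begin{rem}
For $n\ge 12$, the proof allows the Einstein condition to be replaced by the existence of a K\"ahler form $\omega\in2\pi c_1$ with $Ric(\omega)\le\frac n{12}\omega$.
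\end{rem}

\begin{rem}
Theorem \ref{thm:van} needs a lower bound on $n$. A smooth intersection of two quadrics in $\PP^7$ has $p_1=0$ and $A=\cO(2)$, and its normal sequence gives an injection $\C^2\to H^1(T\otimes A^{-1})$. Without a condition on $p_1$, spin Fano manifolds span the whole kernel of $\widehat A$ in rational spin bordism \cite{HH}.
\end{rem}

\section{Twisted vector fields on divisors}\label{sec:fields}

A nonzero class in $H^1(X,T\otimes A^{-1})$ is a non-split extension
\begin{equation}\label{eq:ext} 0\to T\to E\to A\to0. \end{equation}
A line subbundle of $E$ that is not contained in $T$ is a splitting with poles. We now show that a splitting with few poles produces rational curves of very low degree.

Let $L$ be a line bundle on a variety $Y$. A \emph{twisted vector field} is a homomorphism $v\colon\Omega_Y\to L^{-1}$. After locally trivializing $L$ it is an ordinary holomorphic vector field, and it has a local flow even when $Y$ is singular. We use two facts, and we suppress pullbacks of line bundles from the notation.
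\begin{itemize}
\item A twisted vector field lifts to the normalization of $Y$ \cite{Sei}, and from there to the functorial resolution of singularities \cite[\S4]{GKK}. Below, ``resolution'' means this composite.
\item Let $Y$ be normal and projective, and let $\Gamma$ be a general complete intersection curve of very ample divisors. If a foliation of rank one on $Y$ has positive degree on $\Gamma$, then its general leaves are rational curves \cite{BM}, \cite[Theorem 1]{KST}. Their closures are then the general fibers of a rational map $Y\dashrightarrow B$.
\end{itemize}

\begin{prop}\label{prop:line}
Let $n\ge3$, and suppose \eqref{eq:ext} does not split. Let $L\subset E$ be a saturated subsheaf of rank one, not contained in $T$, with $\deg L>1/2$. Then some prime divisor of $X$ is covered by rational curves $C$ with $A\cdot C=1$.
\end{prop}
\begin{proof}
The sheaf $L$ is a line bundle, and $L\to E$ vanishes only in codimension at least 2. The map $L\to A$ is neither zero nor an isomorphism. Hence $L=A(-D)$ for an effective divisor $D=\sum m_iD_i\neq0$, and $\delta:=\deg D<1/2$. Along each component $D_i$, the inclusion restricts to a nonzero map $v\colon L|_{D_i}\to T|_{D_i}$.

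\emph{Step 1: a component to which $v$ is tangent.}
The Hodge index theorem gives $D^2\cdot A^{n-2}\le\delta\,D\cdot A^{n-1}$. So some component $D_0$ satisfies $D\cdot D_0\cdot A^{n-2}\le\delta\,D_0\cdot A^{n-1}$, that is,
\begin{equation}\label{eq:ratio} L\cdot D_0\cdot A^{n-2}\ge(1-\delta)\,D_0\cdot A^{n-1}. \end{equation}
The Hodge index theorem also gives $D_0^2\cdot A^{n-2}\le\delta\,D_0\cdot A^{n-1}$, since $\deg D_0\le\delta$. As $\delta<1-\delta$, the line bundle $\cO(D_0)\otimes L^{-1}$ has negative degree on $D_0$. Therefore the composite
\[ L|_{D_0}\to T|_{D_0}\to\cO(D_0)|_{D_0} \]
is zero, and $v$ is a nonzero twisted vector field on $D_0$.

\emph{Step 2: the family of leaves.}
Let $Y$ be the normalization of $D_0$. Let $\Gamma\subset Y$ be a general complete intersection curve for a large multiple of $A$. By \eqref{eq:ratio},
\begin{equation}\label{eq:gamma} L\cdot\Gamma\ge(1-\delta)\,A\cdot\Gamma>0. \end{equation}
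The foliation generated by $v$ has degree at least $L\cdot\Gamma$ on $\Gamma$. So it is given by a rational map $Y\dashrightarrow B$ to a projective variety, whose general fibers are rational curves. The field $(v,0)$ on $Y\times B$ is tangent to the closure of the graph, and it lifts to the resolution $U$ of that closure. We obtain a birational morphism $\phi\colon U\to D_0$ and a morphism $U\to B$ with general fiber $C\cong\PP^1$, such that $v$ is tangent to the fibers. Put
\[ a=A\cdot C\ge1,\qquad \lambda=L\cdot C. \]
The curves $\phi(C)$ cover a dense subset of $D_0$, so it suffices to show that $a=1$.

\emph{Step 3: $\lambda\le1$.}
The map $v\colon L|_C\to T_C$ is nonzero, so $\lambda\le2$. Suppose $\lambda=2$. Then $v$ has no zeros on $C$. Let $N\subset U$ be the closed set where $\phi$ is not a local analytic isomorphism. Since $\phi$ intertwines the local flows of $v$, these flows preserve $N$. Thus $N\cap C$ is open and closed in $C$, and it is empty because $C$ is general. Hence $D_0$ is smooth along $\phi(C)$, and
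\[ 2a=c_1(T)\cdot C=c_1(T_U)\cdot C+D_0\cdot C=2+D_0\cdot C. \]
In particular $D_0\cdot C\ge0$. No other component of $D$ contains $\phi(C)$, so $D\cdot C\ge2a-2$. Then $\lambda=a-D\cdot C\le2-a\le1$, a contradiction.

\emph{Step 4: a ruled surface.}
Lift $\Gamma$ to $U$. Let $S'$ be the resolution of the component of $\Gamma\times_BU$ that dominates $\Gamma$. Then $S'\to\Gamma$ has general fiber $\PP^1$ and a tautological section, again called $\Gamma$. The field $(0,v)$ on $\Gamma\times U$ induces a twisted vector field on $S'$. It is tangent to the fibers and is not identically zero along $\Gamma$.

Contract the fiber components that miss $\Gamma$. This gives a $\PP^1$-bundle $S\to\Gamma$, and $S'\to S$ is an isomorphism near $\Gamma$. Push the classes $A$ and $L$ forward to $S$. Their degrees on $\Gamma$ and on a fiber $C$ do not change, and $A$ remains nef. The vector field gives a map $L\to T_{S/\Gamma}$ outside a finite set, and this map extends. Hence
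\[ L\equiv-K_{S/\Gamma}-Z \]
for an effective divisor $Z$ not containing $\Gamma$, with $Z\cdot C=2-\lambda\ge1$. It follows that $\Gamma^2=-K_{S/\Gamma}\cdot\Gamma\ge L\cdot\Gamma>0$, so $\Gamma$ is nef.

Let $\xi=-\frac12K_{S/\Gamma}$, so that $\xi^2=0$ and $\xi\cdot C=1$. On a $\PP^1$-bundle over a curve there is a number $\epsilon\ge0$ such that the nef cone is spanned by $C$ and $\xi+\epsilon C$, and the pseudoeffective cone by $C$ and $\xi-\epsilon C$. Write $\Gamma\equiv\xi+\gamma C$; then $\gamma\ge\epsilon$. As $A$ is nef and $Z$ is effective,
\[ A\cdot\Gamma\ge a(\gamma+\epsilon),\qquad Z\cdot\Gamma\ge(2-\lambda)(\gamma-\epsilon)\ge\gamma-\epsilon. \]
Therefore
\[ L\cdot\Gamma=2\gamma-Z\cdot\Gamma\le\gamma+\epsilon\le\frac1a\,A\cdot\Gamma. \]
Comparing with \eqref{eq:gamma} gives $a\le1/(1-\delta)<2$.
\end{proof}

\begin{cor}\label{cor:line}
Under either hypothesis of Theorem \ref{thm:van}, if \eqref{eq:ext} does not split, then every saturated rank one subsheaf $L\subset E$ not contained in $T$ has $\deg L\le1/2$.
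\end{cor}
\begin{proof}
If the index is greater than 2, then $A\cdot C\ge2$ for every curve $C$. So Proposition \ref{prop:line} settles every case except the one where $b_2(X)=1$ and the index is 2. There $A$ generates the Picard group, and $L=A(-D)$ with $D\neq0$ has $\deg L\le0$.
\end{proof}

\section{The Bogomolov inequality}\label{sec:bog}

Let $G$ be a torsion-free sheaf of rank $r$ that is slope semistable with respect to $A$. Bogomolov's inequality \cite[Theorem 7.3.1]{HL} states that
\[ \big(2rc_2(G)-(r-1)c_1(G)^2\big)\cdot A^{n-2}\ge0. \]
Together with the Hodge index theorem, it gives
\begin{equation}\label{eq:bog} \frac{2\ch_2(G)\cdot A^{n-2}}{A^n}\le\frac{c_1(G)^2\cdot A^{n-2}}{rA^n}\le\frac{(\deg G)^2}{r}. \end{equation}

\begin{lemma}\label{lem:poly}
Let $E$ be a vector bundle of rank $m$. Let $P\colon[0,m]\to\R$ be concave and piecewise linear, with $P(0)=0$ and $P(m)=\deg E$. If $\deg F\le P(\rk F)$ for every saturated $F\subset E$, then
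\[ \frac{2\ch_2(E)\cdot A^{n-2}}{A^n}\le\int_0^m(P')^2. \]
\end{lemma}
\begin{proof}
Let $P_0$ be the Harder--Narasimhan polygon of $E$. It is concave, it has the same endpoints as $P$, and $P_0\le P$. Summing \eqref{eq:bog} over the graded pieces bounds the left side by $\int(P_0')^2$. Since $P_0'$ is decreasing,
\[ \int(P')^2-\int(P_0')^2\ge2\int P_0'\,(P'-P_0')=-2\int(P-P_0)\,dP_0'\ge0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
In case (b), let $H$ be the ample generator of the Picard group and write $A=kH$, with $k\ge4$. We use the following theorem of Druel and Paris \cite{DP}, which extends \cite{Wah,ADK}: if $T^{\otimes r}$ contains the determinant of an ample vector bundle of rank at least $r$, then $X$ is a projective space or a quadric. These have $p_1=(n+1)H^2$ and $p_1=(n-2)H^2$, so both are excluded. A subsheaf $F\subset T$ of rank $r$ gives $\det F\subset T^{\otimes r}$. Applying the theorem to sums of copies of $H$, we find
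\begin{equation}\label{eq:dp} k\deg F\le\rk F-1\qquad\text{for all }0\ne F\subset T\text{ in case (b).} \end{equation}
In particular, $2k\le n-1$.

In both cases $T$ has no rank one subsheaf of degree 1, so $H^0(T\otimes A^{-1})=0$. By Lemma \ref{lem:coeff}, only $H^1$ remains. Suppose there is a non-split extension \eqref{eq:ext}. Then $E$ has rank $n+1$ and degree 3, and the hypothesis on $p_1$ gives
\begin{equation}\label{eq:one} \frac{2\ch_2(E)\cdot A^{n-2}}{A^n}=1. \end{equation}
Let $F\subset E$ be saturated of rank $r$. Either $F\subset T$, or $F\cap T$ has rank $r-1$ and $\deg F\le1+\deg(F\cap T)$. Moreover, $E/F$ is an extension of a quotient of $A$ by a torsion-free quotient of $T$. By Lemma \ref{lem:slope}, it follows that $\deg F<3$ whenever $r\le n$.

\emph{Case (a).} These remarks and Corollary \ref{cor:line} give
\[ \deg F\le\tfrac12\quad(r=1),\qquad \deg F\le\min\big(1+\tfrac{r-1}6,\ 3\big)\quad(r\ge2). \]
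So Lemma \ref{lem:poly} applies to the polygon with vertices $(0,0)$, $(2,\frac76)$, $(13,3)$ and $(n+1,3)$. For this polygon,
\[ \int(P')^2=2\Big(\frac7{12}\Big)^2+11\Big(\frac16\Big)^2=\frac{71}{72}, \]
which contradicts \eqref{eq:one}.

\emph{Case (b).} Now $k\deg F$ is an integer. By \eqref{eq:dp} and Corollary \ref{cor:line},
\[ k\deg F\le\tfrac k2\quad(r=1),\qquad k\deg F\le\min(k+r-2,\ 3k-1)\quad(2\le r\le n). \]
Let $kP$ be the polygon with vertices $(0,0)$, $(2,k)$, $(2k+1,3k-1)$ and $(n+1,3k)$. Its slopes are $k/2$, $1$ and $1/(n-2k)$, so it is concave. Lemma \ref{lem:poly} and \eqref{eq:one} give
\[ k^2\le\frac{k^2}2+2k-1+\frac1{n-2k}. \]
For $k=4$ the right side is at most $15+\frac14$. For $k\ge5$ it is at most $k^2/2+2k<k^2$. Both are contradictions.
\end{proof}

\section{Connections that are flat outside a tube}\label{sec:flat}

We turn to Theorem \ref{thm:B}. For a Lie group $G$, write $G^\delta$ for the underlying discrete group. For the orthogonal groups, $BG^{\delta+}$ denotes the plus construction on $BG^\delta$ with respect to the perfect subgroup of matrices of determinant one. Let $Q=\Omega^\infty\Sigma^\infty$. We need two published results.
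\begin{itemize}
\item (Becker \cite{Bec}) The infinite loop map $QBO(2)\to BO$ extending the inclusion induces a surjection $[K,QBO(2)]\to\widetilde{KO}(K)$ for every finite connected complex $K$.
\item (Sah \cite[Theorem 1.5]{Sah}) The map $H_j(BO(m)^\delta;\Z)\to H_j(BO(m+1)^\delta;\Z)$ is bijective for $j<m$ and surjective for $j=m$.
\end{itemize}
The use of the torsion subgroup of a torus in the next proof follows Milnor \cite{Mil}.

\begin{lemma}\label{lem:plus}
Let $N\ge3$ be odd, and let $K$ be a finite connected complex of dimension at most $N$. Every stable oriented bundle $\eta$ on $K$ with vanishing rational Pontryagin classes is pulled back from $BSO(N)^{\delta+}$.
\end{lemma}
\begin{proof}
The class of $\eta$ in $\widetilde{KO}(K)$ is torsion. Both groups in Becker's surjection have rank $\sum_{i\ge1}b_{4i}(K)$, since $H^*(BO(2);\Q)=\Q[p_1]$. So the surjection is a rational isomorphism, and $\eta$ lifts to a torsion element of $[K,QBO(2)]$.

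Let $G\subset O(2)$ be the discrete group generated by one reflection and all rotations of finite order. The map $B(\Q/\Z)\to BS^1$ is a mod $p$ homology equivalence for every prime $p$, and hence so is $BG\to BO(2)$. The stable cofiber of the latter is therefore a rational spectrum. Our torsion element maps to zero in this cofiber, so it lifts to $[K,QBG]$.

Direct sum makes $BO^{\delta+}\to BO$ a map of infinite loop spaces. Since $BG\to BO$ factors through it, so does $QBG\to BO$. Thus $\eta$ lifts to $BO^{\delta+}$.

As $N$ is odd, $BO(N)^{\delta+}\simeq BSO(N)^{\delta+}\times B\Z/2$ is a simple space, and so is the H-space $BO^{\delta+}$. By Sah's theorem and the Whitehead theorem for simple spaces \cite{Dro}, the map $BO(N)^{\delta+}\to BO^{\delta+}$ is $N$-connected. Hence $\eta$ lifts to $BO(N)^{\delta+}$. The component of the lift in $B\Z/2$ is $w_1(\eta)=0$.
\end{proof}

Fix a Riemannian 2-disc $\Sigma$ which, near its boundary circle, is the flat cone $dr^2+\frac14r^2d\vartheta^2$. The holonomy around the boundary is $-1\in SO(2)$. Near the boundary, the vector field $r\partial_r$ has covariant derivative $\id_{T\Sigma}$.

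\begin{defn}
Let $W$ be a compact manifold, possibly with boundary. A metric connection on a Euclidean bundle $E\to W$ of rank $m$ is \emph{conical} if there is a codimension 2 submanifold $Z$, with closed tubular neighborhood $\Sigma\times Z$, such that
\begin{itemize}
\item on the tube, $E$ and its connection are pulled back from $T\Sigma\oplus\R^{m-2}$, and
\item outside the tube, the connection is flat.
\end{itemize}
\end{defn}

The curvature of a conical connection is locally pulled back from a surface, so its Pontryagin forms vanish.

\begin{prop}\label{prop:conical}
Let $n\ge3$, and let $W$ be a compact manifold, possibly with boundary, having the homotopy type of a connected complex of dimension at most $n$. Every stable oriented bundle on $W$ with vanishing rational Pontryagin classes is represented by a bundle of rank $n+1$ with a conical connection.
\end{prop}
\begin{proof}
Let $N$ be whichever of $n$ and $n+1$ is odd. The bundle $T\Sigma\oplus\R^{N-2}$ is flat along $\partial\Sigma$, which gives a map $\partial\Sigma\to BSO(N)^\delta$. Use it to form
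\[ \mathcal Y=BSO(N)^\delta\cup\Sigma. \]
The universal flat bundle and $T\Sigma\oplus\R^{N-2}$ glue to a bundle $V\to\mathcal Y$.

For odd $N$, the abstract group $SO(N)$ is simple. The attaching map is nontrivial, so $\mathcal Y$ is simply connected. By the universal property of the plus construction, the inclusion of $BSO(N)^\delta$ extends to a map $BSO(N)^{\delta+}\to\mathcal Y$. By the uniqueness part of that property, $V$ pulls back to the canonical bundle. Lemma \ref{lem:plus} now gives $f\colon W\to\mathcal Y$ such that $f^*V$ represents the given stable bundle.

Make $f$ transverse to the center of $\Sigma$, and let $Z$ be the preimage of the center. After a radial homotopy, $f$ is the projection to $\Sigma$ on a tube $\Sigma\times Z$ and maps the rest of $W$ into $BSO(N)^\delta$. Then $f^*V\oplus\R^{n+1-N}$ has a conical connection.
\end{proof}

\section{Metrics with vanishing canonical 3-form}\label{sec:H}

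\subsection{From connections to metrics}
In this section $n\ge3$ is the real dimension of $M$.

\begin{prop}\label{prop:solder}
Let $E\to M$ have rank $n+1$ and a conical connection $\nabla$, and let $\Phi\colon TM\oplus\R\to E$ be an isomorphism. Then there is a metric $g$ on $M$ and an isometry $TM\oplus\R\cong E$ homotopic to $\Phi$ such that
\begin{enumerate}
\item all Pontryagin forms of $g$ vanish, and
\item the Chern--Simons transgression 3-form between $\nabla$ and $\nabla^g\oplus d$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
Along $Z$, the restriction of $\Phi$ to the normal plane is a map from $Z$ to the space of 2-frames in $\R^{n+1}$. This space is $(n-2)$-connected and $\dim Z=n-2$, so the map is homotopic to a constant. The tube retracts onto $Z$. After a homotopy of $\Phi$ we may therefore assume that, on the tube, $\Phi=\id_{T\Sigma}\oplus\Phi_Z$ for an isomorphism $\Phi_Z\colon TZ\oplus\R\to\R^{n-1}$. By Hirsch's theorem \cite{Hir}, a further homotopy makes $\Phi_Z|_{TZ}=d\iota$ for an immersion $\iota\colon Z\to\R^{n-1}$.

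Near the boundary of the tube, the section $s=(r\partial_r,\iota)$ of $E$ satisfies $\nabla s=\Phi|_{TM}$. On the complement of the tube, consider the condition on sections $s$ that $\nabla s\colon TM\to E$ be injective. In a flat trivialization, this is the immersion relation for maps $\R^n\to\R^{n+1}$, which is open and ample. The map $\Phi|_{TM}$ provides a formal solution that is holonomic near the boundary. Gromov's relative h-principle for open ample relations \cite[Theorem 18.4.1]{EM} extends $s$ to a solution over the whole complement, with $\nabla s$ homotopic to $\Phi|_{TM}$ relative to the boundary.

Define $\theta\colon TM\to E$ to be $\id_{T\Sigma}\oplus d\iota$ on the tube and $\nabla s$ outside it. Then $\theta$ is injective and $d^\nabla\theta=0$. Let $g$ be the metric induced by $\theta$. Together with a unit normal, $\theta$ gives an isometry $TM\oplus\R\cong E$ homotopic to $\Phi$.

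Outside the tube, $g$ is locally the metric of a Euclidean hypersurface. By the Gauss equation its curvature matrix has the form $R_{ab}=h_a\wedge h_b$ for 1-forms $h_a$, so $R\wedge R=0$. On the tube, $g$ is the product of such a metric with a surface, and again $R\wedge R=0$. This proves (1).

Since $d^\nabla\theta=0$, the tangential part of $\nabla$ is torsion-free and so equals $\nabla^g$. Thus $\alpha=\nabla-(\nabla^g\oplus d)$ is off-diagonal for the splitting $TM\oplus\R$. The curvature $F_0$ of $\nabla^g\oplus d$ is block diagonal. So is the curvature $F_1$ of $\nabla$, which vanishes outside the tube and acts only on $T\Sigma\subset TM$ inside it. The transgression form is a constant multiple of
\[ \Tr\Big(\alpha\wedge(F_0+F_1)-\tfrac13\,\alpha\wedge\alpha\wedge\alpha\Big). \]
This is the trace of an off-diagonal matrix, which proves (2).
\end{proof}

\subsection{String classes}
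We recall what we need from \cite[\S\S2--3]{Red}. Let $\pi\colon P\to M$ be a principal spin bundle. A string class is a class $\cS\in H^3(P;\Z)$ whose restriction to a fiber is the stable generator. String classes correspond to homotopy classes of string structures, compatibly with stabilization, and the sequence
\begin{equation}\label{eq:serre} 0\to H^3(M;\R)\xrightarrow{\pi^*}H^3(P;\R)\to H^3(\mathrm{fiber};\R) \end{equation}
is exact. Let $CS$ denote the Chern--Simons form of $\frac{p_1}2$ on $P$. For $P=Spin(TM)$ with the Levi-Civita connection, the canonical 3-form $H_{\cS,g}$ is coclosed, and $CS(\nabla^g)-\pi^*H_{\cS,g}$ is a closed form representing $\cS$. If $CS(\nabla^g)$ is itself closed and represents $\cS$, then $H_{\cS,g}$ is exact by \eqref{eq:serre}, and hence zero.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The vanishing of the real classes is necessary by Chern--Weil theory. Suppose they vanish; we may assume $n\ge3$. Proposition \ref{prop:conical} gives a bundle $E$ of rank $n+1$, with a conical connection, that is stably isomorphic to $TM$. Since $O/O(n+1)$ is $n$-connected, every stable isomorphism is homotopic to one induced by an isomorphism $\Phi\colon TM\oplus\R\to E$. Proposition \ref{prop:solder} now proves the first statement.

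Given a string class $\cS$, we choose $E$ more carefully. Let $\mathcal B$ be the homotopy fiber of
\[ (p_2,p_3,\dots)\colon BString\to\prod_{i\ge2}K(\Q,4i). \]
Both spaces are 7-connected, so $\mathcal B$ has a CW model whose 6-skeleton is a point. The map $M\to BString$ defined by $\cS$ lifts to $\mathcal B$. We may take the lift to land in a finite subcomplex $K$ of dimension at most $n$. Thicken $K$ to a compact manifold with boundary $W\simeq K$. Then $W$ is 6-connected and carries a stable string bundle with vanishing rational Pontryagin classes. There is a map $u\colon M\to W$ which pulls this bundle back to $TM$ with its given string structure.

By Proposition \ref{prop:conical}, we can represent the bundle on $W$ by a bundle $E_W$ of rank $n+1$ with a conical connection $\nabla_W$. The form $CS(\nabla_W)$ is closed and represents the generator on each fiber. Since $H^3(W;\R)=0$, the sequence \eqref{eq:serre} for $W$ shows that it represents the string class of $E_W$.

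Make $u$ transverse to the core of the tube in $W$. After a radial homotopy, the preimage of that tube is a tube $\Sigma\times Z$ in $M$, on which $u$ preserves the $\Sigma$-coordinate. Then $E=u^*E_W$ has the conical connection $\nabla=u^*\nabla_W$. Choose $\Phi\colon TM\oplus\R\to E$ to induce the stable isomorphism of string bundles. Under $\Phi$, the closed form $CS(\nabla)$ represents the stabilization of $\cS$.

Let $g$ be the metric given by Proposition \ref{prop:solder}. The Chern--Simons forms of two connections differ by an exact form plus the pullback of their transgression form. By part (2) of that proposition, $CS(\nabla^g\oplus d)$ is therefore closed and represents the stabilization of $\cS$. Restricting to $Spin(TM)$, we see that $CS(\nabla^g)$ represents $\cS$. Hence $H_{\cS,g}=0$.
\end{proof}

\begin{rem}
The vanishing of all real Pontryagin classes is not necessary for $H_{\cS,g}=0$. The Cayley plane has $p_2\ne0$. Its canonical 3-form for the symmetric metric is invariant, hence harmonic, hence zero. We do not know whether every string manifold has a metric with $H_{\cS,g}=0$.
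\end{rem}

\end{document}
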